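# A Neumann series proof of the Karlovich–Karlovich–Lebre theorem on singular integral operators with two shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karlovich, Karlovich and Lebre proved that $(I-cU_\alpha)P_2^++(I-dU_\beta)P_2^-$ is Fredholm of index zero on $L^p(\mathbb R_+)$ when the data are slowly oscillating and the upper limits of $|c|,|d|$ at $0$ and $\infty$ are less than $1$. Their proof uses Mellin pseudodifferential operators of limited smoothness. We show that the Neumann series of the operator converges modulo compact operators, essentially by the binomial theorem. The proof is self-contained, including the compactness of the commutators involved.

## 1. Introduction

Let $1<p<\infty$. A bounded continuous function $f$ on $\mathbb R_+=(0,\infty)$ belongs to $SO(\mathbb R_+)$ if its oscillation on $[t,2t]$ tends to $0$ as $t\to0$ and as $t\to\infty$. The class $SOS(\mathbb R_+)$ consists of the increasing $C^1$ diffeomorphisms $\alpha$ of $\mathbb R_+$ without fixed points in $\mathbb R_+$ such that $\log\alpha'$ is bounded and $\alpha'\in SO(\mathbb R_+)$. On $L^p(\mathbb R_+)$ put

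$$
U_\alpha f=(\alpha')^{1/p}f\circ\alpha,\qquad
(S_2f)(t)=\frac1{\pi i}\,\mathrm{p.v.}\!\int_0^\infty\Big(\frac t\tau\Big)^{\frac12-\frac1p}\frac{f(\tau)}{\tau-t}\,d\tau,\qquad
P_2^\pm=\frac{I\pm S_2}2 .
$$

We write $X\simeq Y$ if $X-Y$ is compact, and $\|X\|_e$ for the distance from $X$ to the compact operators.

**Theorem.** *Let $\alpha,\beta\in SOS(\mathbb R_+)$ and $c,d\in SO(\mathbb R_+)$. Put*

$$
T=cU_\alpha P_2^++dU_\beta P_2^-,\qquad
\rho=\max_{s\in\{0,\infty\}}\ \limsup_{t\to s}\ \max(|c(t)|,|d(t)|).
$$

*(a) For every $r>\rho$ there is a constant $C$ such that $\|T^n\|_e\le Cnr^n$ for all $n\ge1$.*

*(b) If $\rho<1$, then $I-T=(I-cU_\alpha)P_2^++(I-dU_\beta)P_2^-$ is Fredholm on $L^p(\mathbb R_+)$ and has index zero.*

### Previous results

Part (b) is the main theorem of A. Yu. Karlovich, Yu. I. Karlovich and A. B. Lebre [1, Theorem 1.1]. They multiply $I-T$ by $(I-cU_\alpha)^{-1}P_2^++(I-dU_\beta)^{-1}P_2^-$. Modulo compact operators, the product is a Mellin pseudodifferential operator whose symbol is built from infinite series. They evaluate this symbol on the maximal ideal space of $SO(\mathbb R_+)$ and apply the calculus and Fredholm theory of [2, 3].

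The same authors later treated more general operators. They obtained Fredholm criteria and an index formula [4, 5], and sufficient conditions for one-sided Fredholmness [6]. Part (b) can also be deduced from [6, Theorem 1.1] by a homotopy. The proof of that theorem combines the Mellin pseudodifferential calculus with the Allan–Douglas local principle. I know of no earlier proof of (b) that avoids this calculus.

### What is new

The new contribution is the direct estimate (a), from which (b) follows at once. Expanding $T^n$ gives $2^n$ terms. The apparent loss of a factor $2^n$ does not occur, because the symbols of $P_2^\pm$ are nonnegative and add up to $1$.

No pseudodifferential calculus, maximal ideal space or local principle is used, and no result of [1–6] is assumed. Besides elementary Fourier analysis and operator theory, we use three textbook facts:

* **M. Riesz's theorem.** The Fourier projection onto a half-line is bounded on $L^p(\mathbb R)$. Its norm $c_p$ does not depend on the half-line.
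* **The Riesz–Thorin interpolation theorem.**
* **Basic Fredholm theory.** An operator invertible modulo compact operators is Fredholm, and the index is locally constant.

Section 2 changes variables and Section 3 proves the theorem. The argument needs the known fact that $cU_\alpha$ commutes with $S_2$ modulo compact operators. In [1, Lemma 2.8] this is imported from earlier papers. We prove it from scratch in Section 4.

## 2. Passing to the line

Conjugate all operators by the isometry $L^p(\mathbb R_+)\to L^p(\mathbb R)$ given by $f\mapsto e^{x/p}f(e^x)$. Write $m(D)$ for the Fourier multiplier with symbol $m$, where $\hat f(\xi)=\int f(x)e^{-ix\xi}dx$.

**The singular integral.** The operator $S_2$ becomes the principal value convolution $S$ with

$$
k(z)=\frac{i}{2\pi\sinh(z/2)},\qquad
\hat k(\xi)=\frac1\pi\int_0^\infty\frac{\sin\xi z}{\sinh(z/2)}\,dz=\tanh\pi\xi .
$$

So $P_2^+$ and $P_2^-$ become $P=\lambda(D)$ and $Q=\mu(D)$, where

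$$
\lambda(\xi)=\tfrac12(1+\tanh\pi\xi),\qquad \mu=1-\lambda .
$$

The function $\lambda$ increases from $0$ to $1$, and $\lambda\mu$ is a Schwartz function.

**The coefficients.** These become $a(x)=c(e^x)$ and $b(x)=d(e^x)$. They are *slowly oscillating on $\mathbb R$*: they are bounded and continuous, and their oscillation on $[x-1,x+1]$ tends to $0$ as $|x|\to\infty$. Such functions are uniformly continuous.

**The shifts.** The operator $U_\alpha$ becomes the isometry $U_\varphi f=(\varphi')^{1/p}f\circ\varphi$, where $\varphi(x)=\log\alpha(e^x)$. The quotient $\alpha(t)/t=\int_0^1\alpha'(\theta t)\,d\theta$ lies between two positive constants. By slow oscillation and dominated convergence, $\alpha(t)/t-\alpha'(t)\to0$ as $t\to0,\infty$. Since $\varphi'(x)=t\alpha'(t)/\alpha(t)$ for $t=e^x$, we get

$$
\varphi\in C^1,\qquad \varphi'>0,\qquad \sup_x|\varphi(x)-x|<\infty,\qquad \lim_{|x|\to\infty}\varphi'(x)=1. \tag{1}
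$$

Moreover, $\varphi$ has no fixed points. The same holds for $\psi(x)=\log\beta(e^x)$. From now on

$$
T=AP+BQ,\qquad A=aU_\varphi,\quad B=bU_\psi .
$$

We recall two standard facts together with their proofs.

**Stechkin's inequality** (see [7, Theorem 17.1]). If $m\in C^1(\mathbb R)$ and $m'\in L^1$, then

$$
\|m(D)\|_{L^p\to L^p}\le|m(-\infty)|+c_p\|m'\|_1. \tag{2}
$$

Indeed, $m=m(-\infty)+\int m'(s)\mathbf 1_{(s,\infty)}\,ds$, and Riesz's theorem applies. In particular, $S$ is bounded on $L^q$ for all $1<q<\infty$.

**Krasnosel'skii's principle** [8]. *An operator $K$ that is bounded on $L^q(\mathbb R)$ for all $1<q<\infty$ and compact on $L^2$ is compact on $L^p$.*

Indeed, let $E_N$ average a function over the dyadic intervals of length $2^{-N}$ in $[-N,N]$ and set it to zero elsewhere. These finite rank operators are contractions on every $L^q$ and tend strongly to $I$ on $L^2$. Hence $K-E_NK\to0$ in norm on $L^2$, and by Riesz–Thorin also on $L^p$.

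## 3. Proof of the theorem

The following proposition is proved in Section 4.

**Proposition.** *If $u$ is slowly oscillating on $\mathbb R$, and $Wf=f\circ\varphi$ with $\varphi$ as in (1), then $[u,S]$ and $[W,S]$ are compact on $L^p(\mathbb R)$.*

The functions $a(\varphi')^{1/p}$ and $b(\psi')^{1/p}$ are slowly oscillating. So $A$ and $B$ commute with $P$ and $Q$ modulo compact operators, and

$$
T^n\simeq\sum_{j=0}^n\ \sum_{w\in\mathcal W_{n,j}}w\,P^jQ^{n-j}. \tag{3}
$$

Here $\mathcal W_{n,j}$ is the set of the $\binom nj$ words with $j$ letters $A$ and $n-j$ letters $B$.

**Step 1: the multipliers.** Since $|\mu'|=|\lambda'|$, the product rule and the binomial theorem give

$$
\sum_{j=0}^n\binom nj\big|(\lambda^j\mu^{n-j})'\big|
\le 2n\,(|\lambda|+|\mu|)^{n-1}|\lambda'|=2n\lambda'. \tag{4}
$$

We have $\int\lambda'=1$. At $-\infty$, the function $\lambda^j\mu^{n-j}$ equals $1$ if $j=0$ and $0$ otherwise. So (2) yields

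$$
\sum_{j=0}^n\binom nj\|P^jQ^{n-j}\|\le1+2c_pn. \tag{5}
$$

**Step 2: the words.** Fix $r>\rho$, and choose $L>0$ such that $|a|,|b|\le r$ outside $[-L,L]$. We claim that

$$
\|wP^jQ^{n-j}\|_e\le C_0\,r^n\|P^jQ^{n-j}\|\qquad(w\in\mathcal W_{n,j}), \tag{6}
$$

with $C_0\ge1$ independent of $n$, $j$ and $w$.

*Pure words.* For $w=A^n$ we use the usual orbit count, as in the proof of [1, Lemma 5.5]. The function $\varphi(x)-x$ has constant sign, and its modulus is at least some $\delta>0$ on $[-L,L]$. So each orbit of $\varphi$ is monotone and has at most $N=1+2L/\delta$ points in $[-L,L]$. Writing $\varphi^i$ for the iterates, we get

$$
\|A^n\|\le\sup_x\prod_{i=0}^{n-1}|a(\varphi^i(x))|\le\max(1,\|a\|_\infty/r)^N\,r^n .
$$

The same argument applies to $B^n$. This proves (6) for $j=n$ and $j=0$.

*Mixed words.* Let $0<j<n$. Let $M$ bound both $|\varphi(x)-x|$ and $|\psi(x)-x|$, and let $\chi$ be the indicator function of $[-L-nM,\,L+nM]$.

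Since $PQ$ is convolution with a Schwartz function, $\chi PQ$ is Hilbert–Schmidt on $L^2$. By Krasnosel'skii's principle it is compact on $L^p$. As $P^jQ^{n-j}$ contains the factor $PQ$,

$$
wP^jQ^{n-j}\simeq w(1-\chi)P^jQ^{n-j}.
$$

Suppose $f$ vanishes on $[-\ell-M,\ell+M]$, where $\ell\ge L$. Then $U_\varphi f$ and $U_\psi f$ vanish on $[-\ell,\ell]$. Hence $Af$ and $Bf$ vanish there too and have norm at most $r\|f\|_p$. Applying this $n$ times gives $\|w(1-\chi)\|\le r^n$, which proves (6).

**Step 3: conclusion.** By (3), (6) and (5),

$$
\|T^n\|_e\le C_0(1+2c_pn)\,r^n .
$$

This is (a). If $\rho<1$, choose $r\in(\rho,1)$. For each $s\in[0,1]$ the series $\sum_{n\ge0}s^nT^n$ converges in the Calkin algebra and inverts $I-sT$ there. So $I-sT$ is a continuous path of Fredholm operators, and $\operatorname{Ind}(I-T)=\operatorname{Ind}I=0$. ∎

## 4. Proof of the proposition

Both commutators are bounded on $L^q$ for all $1<q<\infty$. By Krasnosel'skii's principle it suffices to work on $L^2$.

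Let $\partial=d/dx$, let $H^1$ be the Sobolev space $\{f\in L^2:f'\in L^2\}$, and let $C_0(\mathbb R)$ be the space of continuous functions vanishing at infinity. We first treat $[u,S]\partial=[u\partial,S]$, the commutator of $S$ with an infinitesimal shift. We then integrate along a path of shifts.

The first lemma is a form of Calderón's commutator estimate [9]. The reduction to a primitive of $f'g$ is Calderón's. We bound that primitive by the classical device of applying Green's formula to a subharmonic function.

**Lemma 1.** *If $u\in C^1(\mathbb R)$ and $u,u'$ are bounded, then $[u,S]\partial$ extends from $H^1$ to an operator on $L^2$ of norm at most $C(\|u\|_\infty+\|u'\|_\infty)$, where $C$ is an absolute constant.*

*Proof.* Let $\Pi_\pm$ be the Fourier projections onto $\pm\xi>0$, and put $G=S-(\Pi_+-\Pi_-)$. Then

$$
[u,S]\partial=2\Pi_-u\Pi_+\partial-2\Pi_+u\Pi_-\partial+[u,G\partial]+Gu' .
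$$

The symbol $\tanh\pi\xi-\operatorname{sgn}\xi$ of $G$ decays exponentially. So $G$ and $G\partial$ are bounded, and the last two terms satisfy the required bound. Complex conjugation reduces the second term to the first. By duality and density it remains to prove

$$
\Big|\int uf'g\,dx\Big|\le\tfrac52\|u'\|_\infty
\quad\text{when }\hat f,\hat g\in C_c^\infty(0,\infty),\quad \|f\|_2=\|g\|_2=1 .
$$

Define $h$ by $h'=f'g$ and $\hat h\in C_c^\infty(0,\infty)$. The integral equals $-\int u'h\,dx$, so it suffices to show $\|h\|_1\le\frac52$.

The functions $f,g,h$ are entire. They and all their derivatives decrease rapidly in the closed upper half-plane. For $\varepsilon>0$ put

$$
R=\big(\varepsilon^2+|h|^2+|g^2|^2\big)^{1/2}\ge|g|^2 .
$$

Recall that $\Delta(R^2)=2R\Delta R+2|\nabla R|^2$, and that $\Delta|F|^2=4|F'|^2$ for holomorphic $F$. Therefore

$$
\Delta R\le\frac{\Delta(R^2)}{2R}
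=\frac{2|f'g|^2+8|gg'|^2}{R}
\le2|f'|^2+8|g'|^2
=\Delta\big(\tfrac12|f|^2+2|g|^2\big).
$$

So $v=\frac12|f|^2+2|g|^2-(R-\varepsilon)$ is subharmonic. It is smooth and decreases rapidly, with all its derivatives, in the closed upper half-plane. Integration by parts gives

$$
\int_{\mathbb R}v(x)\,dx=\iint_{y>0}y\,\Delta v(x+iy)\,dx\,dy\ge0 .
$$

Thus $\int_{\mathbb R}(R-\varepsilon)\,dx\le\frac52$. Letting $\varepsilon\to0$ and using Fatou's lemma, we get $\|h\|_1\le\frac52$. ∎

**Lemma 2.** *If $u$ is slowly oscillating on $\mathbb R$, then $[u,S]$ is compact on $L^2$. If $u\in C^1$ is bounded and $u'\in C_0(\mathbb R)$, then $[u,S]\partial$ is compact on $L^2$.*

*Proof.* First let $u\in C^2$ be bounded with $u',u''\in C_0(\mathbb R)$. The function $q(z)=zk(z)$ is a Schwartz function. The operator $[u,S]$ has kernel

$$
\kappa(x,y)=(u(x)-u(y))\,k(x-y)=q(x-y)\int_0^1u'\big(x+\theta(y-x)\big)\,d\theta,
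$$

and $[u,S]\partial$ has kernel $-\partial_y\kappa$. Each of these two kernels $K$ satisfies

$$
|K(x,x-z)|\le C_u\big(|q(z)|+|q'(z)|\big),\qquad
\lim_{|x|\to\infty}K(x,x-z)=0\quad\text{for each }z .
$$

The part of $K$ with $|x|\le N$ is Hilbert–Schmidt. By Young's inequality, the remaining part has operator norm at most $\int\sup_{|x|>N}|K(x,x-z)|\,dz$. This tends to $0$ as $N\to\infty$ by dominated convergence. So both operators are compact.

Now let $u$ be slowly oscillating, and put $u_\varepsilon=u*\eta_\varepsilon$, where $\eta_\varepsilon$ is a standard compactly supported mollifier. For $j=1,2$,

$$
u_\varepsilon^{(j)}(x)=\int\big(u(x-z)-u(x)\big)\eta_\varepsilon^{(j)}(z)\,dz\to0\qquad(|x|\to\infty).
$$

So the first case applies to $u_\varepsilon$. Since $u_\varepsilon\to u$ uniformly, $[u,S]$ is compact.

Finally, a bounded $u$ with $u'\in C_0(\mathbb R)$ is slowly oscillating, and in addition $u_\varepsilon'\to u'$ uniformly. By Lemma 1, the compact operators $[u_\varepsilon,S]\partial$ converge in norm to $[u,S]\partial$. ∎

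**Compactness of $[W,S]$.** For $0\le s\le1$ put

$$
\omega(x)=\varphi(x)-x,\qquad \varphi_s(x)=x+s\omega(x),\qquad W_sf=f\circ\varphi_s,\qquad u_s=\omega\circ\varphi_s^{-1}.
$$

By (1), the derivatives $\varphi_s'=1-s+s\varphi'$ lie between two positive constants. So the operators $W_s^{\pm1}$ are uniformly bounded on $L^2$ and on $H^1$, and strongly continuous in $s$ on $L^2$.

The functions $u_s$ and $u_s'=(\omega'/\varphi_s')\circ\varphi_s^{-1}$ are uniformly bounded, and $u_s'\in C_0(\mathbb R)$. By Lemmas 1 and 2, the operators

$$
K_s=W_s\,\big([u_s,S]\partial\big)\,W_s^{-1}
$$

are compact and uniformly bounded on $L^2$.

For $f\in H^1$ the curves $s\mapsto W_s^{\pm1}f$ are continuously differentiable in $L^2$, with

$$
\frac d{ds}W_sf=W_su_s\partial f,\qquad \frac d{ds}W_s^{-1}f=-u_s\partial W_s^{-1}f .
$$

For $f\in C_c^1$ this is the chain rule. It extends to $H^1$ by density, because the right sides have $L^2$ norm at most $C\|f\|_{H^1}$, uniformly in $s$.

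The operator $S$ preserves $H^1$ and commutes with $\partial$. So the product rule gives

$$
\frac d{ds}\,W_sSW_s^{-1}f=W_s(u_sS-Su_s)\,\partial W_s^{-1}f=K_sf\qquad(f\in H^1).
$$

This derivative is continuous in $s$, since $\partial W_s^{-1}f=W_s^{-1}(f'/\varphi_s')$ is. Integrating, and using density and the uniform bound on $K_s$, we obtain

$$
(WSW^{-1}-S)f=\int_0^1K_sf\,ds\qquad(f\in L^2).
$$

If $f_n\to0$ weakly, then $\|K_sf_n\|_2\to0$ for each $s$, and these norms are uniformly bounded. By dominated convergence, $\|(WSW^{-1}-S)f_n\|_2\to0$. Hence $WSW^{-1}-S$ is compact, and so is $[W,S]=(WSW^{-1}-S)W$. Together with Lemma 2, this proves the proposition. ∎

## 5. Two remarks

**Regularizers and inverse shifts.** When $\rho<1$, the regularizers of $I-T$ are exactly the representatives of the class $\sum_{n\ge0}T^n$ in the Calkin algebra. Condition (1) and the absence of fixed points pass from $\varphi$ to $\varphi^{-1}$. So the theorem also holds with $U_\alpha^{\pm1}$ and $U_\beta^{\pm1}$, the case considered in [1, Section 7].

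**The role of the exponent $1/2$.** Replace $1/2$ in the definition of $S_2$ by $\sigma\in(0,1)$. The kernel becomes $e^{(\sigma-1/2)z}k(z)$, with symbol $\coth\pi(\xi+i\sigma)$. The functions $q$, $\lambda'$ and $\lambda\mu$ are still Schwartz functions, and the symbol of $G$ still decays exponentially. Only the last equality in (4) changes, because now

$$
|\lambda|+|\mu|=\frac{\cosh\pi\xi}{(\sinh^2\pi\xi+\sin^2\pi\sigma)^{1/2}}\le\frac1{\sin\pi\sigma}.
$$

The same proof gives $\|T^n\|_e\le Cn\,(r/\sin\pi\sigma)^n$ for every $r>\rho$. So $I-T$ is Fredholm of index zero whenever $\rho<\sin\pi\sigma$. For the unweighted Cauchy operator this condition is $\rho<\sin(\pi/p)$.

## References

1. A. Yu. Karlovich, Yu. I. Karlovich, A. B. Lebre, *On a weighted singular integral operator with shifts and slowly oscillating data*, Complex Anal. Oper. Theory 10 (2016); arXiv:1501.03744.
2. Yu. I. Karlovich, *An algebra of pseudodifferential operators with slowly oscillating symbols*, Proc. London Math. Soc. 92 (2006), 713–761.
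3. A. Yu. Karlovich, Yu. I. Karlovich, A. B. Lebre, *On regularization of Mellin PDO's with slowly oscillating symbols of limited smoothness*, Commun. Math. Anal. 17 (2014), no. 2, 189–208.
4. A. Yu. Karlovich, Yu. I. Karlovich, A. B. Lebre, *The index of weighted singular integral operators with shifts and slowly oscillating data*, J. Math. Anal. Appl. 450 (2017).
5. A. Yu. Karlovich, Yu. I. Karlovich, A. B. Lebre, *Necessary Fredholm conditions for weighted singular integral operators with shifts and slowly oscillating data*, J. Integral Equations Appl. 29 (2017).
6. A. Yu. Karlovich, Yu. I. Karlovich, A. B. Lebre, *Semi-Fredholmness of weighted singular integral operators with shifts and slowly oscillating data*, arXiv:1705.10247.
7. A. Böttcher, Yu. I. Karlovich, I. M. Spitkovsky, *Convolution Operators and Factorization of Almost Periodic Matrix Functions*, Birkhäuser, Basel, 2002.
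8. M. A. Krasnosel'skii, *On a theorem of M. Riesz*, Soviet Math. Dokl. 1 (1960), 229–231.
9. A. P. Calderón, *Commutators of singular integral operators*, Proc. Nat. Acad. Sci. U.S.A. 53 (1965), 1092–1099.
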